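\documentclass[10pt]{article}

\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\GW}{GW}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
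\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sus}{\Sigma^\infty_+}

\begin{document}

\title{\textbf{Integral Gassmann equivalence and the stable motivic \\ homotopy types of number fields and curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that neither a number field nor a smooth projective curve is determined by its suspension spectrum in the stable motivic homotopy category. For number fields we give a complete classification: two of them have isomorphic spectra over $\Q$ if and only if they are integrally Gassmann equivalent. Over any number field, we construct arbitrarily large families of smooth projective curves which have isomorphic spectra and arbitrarily prescribed numbers of rational points. In particular, the existence of a rational point is not an invariant of the $\PP^1$--stable homotopy type, although by work of Asok--Haesemeyer it is detected $S^1$--stably. We also obtain arbitrarily large families of non-isomorphic rings of integers with equivalent algebraic $K$--theory spectra. No prime is inverted in any of these results.
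\end{abstract}

\section{Introduction}

This article is concerned with how much of a variety can be recovered from its stable motivic homotopy type. A smooth variety $X$ over a field $k$ has a $\PP^1$--suspension spectrum $\Sus X$ in the Morel--Voevodsky category $\SH(k)$. This one object determines the integral motive of $X$, and also its algebraic $K$--theory, hermitian $K$--theory, algebraic cobordism, and every other representable cohomology theory. It is strictly finer than the motive. For instance, $\PP^1 \times \PP^1$ and the blow up of $\PP^2$ at a point have the same motive, but over $\C$ a Steenrod square separates their spectra. We settle the following questions, for which we know of no earlier answer.
\begin{quote}
\emph{Is a number field, or a smooth projective curve, determined by its suspension spectrum? Does the spectrum of such a curve at least determine whether the curve has a rational point?}
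\end{quote}
Our main tool is an integral form of Gassmann's condition. Subgroups $P_1,P_2$ of a finite group $G$ are called \textbf{$\Z$--equivalent} when the permutation modules $\Z[G/P_1]$ and $\Z[G/P_2]$ are isomorphic over $\Z[G]$.

The first non-conjugate example is due to Scott \cite{scott}, who proved that the two classes of subgroups $\Alt(5)$ in $\PSL(2,\F_{29})$ are $\Z$--equivalent. From it, D.~Prasad \cite{prasad} obtained distinct number fields with isomorphic idele class groups and distinct curves with isomorphic unpolarized Jacobians. Arapura--Katz--McReynolds--Solapurkar \cite{AKMS} produced arbitrarily large families of varieties with the same integral Hodge structures and the same rational Chow motives. These results concern invariants on which a map of permutation modules acts directly. Such a map does not act canonically on suspension spectra, because the transfer of a finite \'etale algebra remembers its trace form as well as its degree. We must choose a lift of the map, and over a formally real field a lift of an isomorphism need not be an isomorphism.

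\subsection{Arithmetic results}

We begin in dimension zero. Let $k^s$ be a separable closure of $k$. We say that finite \'etale $k$--schemes $X_1,X_2$ are \textbf{$\Z$--equivalent} if $\Z[X_1(k^s)] \cong \Z[X_2(k^s)]$ as $\Gal(k^s/k)$--modules. For the fixed fields of two subgroups of a finite Galois group, this is the notion defined above.

\begin{thm}\label{T:fields}
Let $k$ be a number field, or any field that is not formally real. For finite \'etale $k$--schemes $X_1,X_2$, the following are equivalent:
\begin{itemize}
\item[(1)] $\Sus X_1 \cong \Sus X_2$ in $\SH(k)$.
\item[(2)] $X_1$ and $X_2$ are $\Z$--equivalent.
\end{itemize}
\end{thm}

Taking $k=\Q$ classifies number fields up to stable motivic equivalence. In particular, the non-isomorphic fields of degree $203$ in \cite{prasad} have isomorphic spectra.

\begin{rem}
That (1) implies (2) follows from the standard description of Artin motives, and the content of the theorem is the converse. We do not know whether the converse holds over every formally real field.
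\end{rem}

One can also work with rings of integers. Given $E \in \SH(\Z)$ and a ring $R$, we write $E(R)$ for the spectrum whose homotopy groups are the $E$--cohomology groups of $\Spec R$.

\begin{thm}\label{T:integers}
For each $j \in \N$, there are pairwise non-isomorphic number fields $K_1,\dots,K_j$ such that $E(\OO_{K_i}) \simeq E(\OO_{K_{i'}})$ for all $E \in \SH(\Z)$ and all $i,i'$. In particular, the algebraic $K$--theory spectra of the rings $\OO_{K_i}$ are equivalent.
\end{thm}

For comparisons of the individual $K$--groups of arithmetically equivalent fields, we refer the reader to Komiya \cite{komiya} and the references therein.

\subsection{Algebro-geometric results and examples}

We turn to higher dimensions. A \textbf{real point} of a scheme $S$ is a morphism $\Spec R \to S$ with $R$ a real closed field. For a finite group $G$, a \textbf{$G$--torsor} $T \to S$ is a finite \'etale Galois cover with group $G$, which need not be connected.

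\begin{thm}\label{T:covers}
Let $S$ be a Noetherian scheme of finite dimension, $T \to S$ a $G$--torsor, $P_1,P_2 \leq G$ a pair of $\Z$--equivalent subgroups, and $X_i = T/P_i$. Suppose that every real point of $S$ that lifts to $X_1$ also lifts to $T$. Then the following holds:
\begin{itemize}
\item[(1)] $\Sus X_1 \cong \Sus X_2$ in $\SH(S)$.
\item[(2)] If $S$ is a smooth variety over a field $k$, then $\Sus X_1 \cong \Sus X_2$ in $\SH(k)$.
\end{itemize}
\end{thm}

The hypothesis is vacuous when $X_1$ has no real points, and so over $\C$ or in positive characteristic.

\begin{rem}
The analogue of (2) for rational Chow motives is \cite[Thm 1.4]{AKMS}. Over a field of characteristic zero and finite $2$--cohomological dimension, one could also approach (2) through the conservativity theorem of Bachmann \cite{bachmann}. Our argument does not use that theorem. It takes place in the Burnside category and rests on the description of the Burnside ring by Dress \cite{dress}, and so it applies equally in positive and mixed characteristic.
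\end{rem}

Applying Theorem \ref{T:covers} to the families of covers in \cite{AKMS} gives:

\begin{cor}\label{C:complex}
For each $j \in \N$, there are $j$ pairwise non-isomorphic smooth projective complex curves with isomorphic spectra in $\SH(\C)$. There are also $j$ smooth projective complex surfaces with isomorphic spectra and pairwise non-isomorphic fundamental groups.
\end{cor}

Our last result is about rational points. For a smooth proper variety $X$, Asok--Haesemeyer \cite{AH1} proved that the existence of a rational point is detected in the stable $\A^1$--homotopy category of $S^1$--spectra. They also proved \cite{AH2}, over infinite perfect fields of characteristic not $2$, that the structure map $\Sus X \to \Sus \Spec k$ splits in $\SH(k)$ exactly when $X$ has a zero cycle of degree one. Thus the obvious test for a rational point fails $\PP^1$--stably. That does not rule out some other invariant of $\Sus X$ which detects rational points, and for curves one might even hope to count them. The next theorem shows that no such invariant exists.

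\begin{thm}\label{T:points}
Let $k$ be a number field and let $n_1,\dots,n_j$ be nonnegative integers. Then there exist smooth, projective, geometrically connected curves $X_1,\dots,X_j$ over $k$ such that:
\begin{itemize}
\item[(1)] $\Sus X_i \cong \Sus X_{i'}$ in $\SH(k)$ for all $i,i'$.
\item[(2)] $X_i$ has exactly $n_i$ rational points for all $i$.
\end{itemize}
\end{thm}

\section{Preliminaries}\label{S:prelim}

Throughout, $G$ is a finite group and schemes are Noetherian of finite dimension. We regard the $0 \times 0$ matrix as invertible, with determinant $1$.

A \textbf{span} between finite $G$--sets $A,B$ is a diagram $A \leftarrow Z \to B$ of finite $G$--sets. We denote by $\Omega(A,B)$ the Grothendieck group of spans under disjoint union. With composition given by fiber product, these are the morphism groups of the \textbf{Burnside category} $\Omega_G$. It is additive, and it is symmetric monoidal under the cartesian product. The endomorphism ring of the one point set is the \textbf{Burnside ring} $\Omega(G)$. Each $\Omega(A,B)$ is an $\Omega(G)$--module, and composition is $\Omega(G)$--bilinear. Reversing spans defines a transpose $\varphi \mapsto \varphi^t$.

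For $H \leq G$ and a span $\varphi$ as above, let $\varphi^H$ be the matrix with rows indexed by $B^H$ and columns indexed by $A^H$ whose $(y,x)$ entry is the number of points of $Z^H$ lying over $(x,y)$. We extend this additively to $\Omega(A,B)$. For $a \in \Omega(G)$, the matrix $a^H$ is an integer. We have
\[ (\psi\varphi)^H = \psi^H\varphi^H, \qquad (a\varphi)^H = a^H\varphi^H, \qquad (\varphi^t)^H = (\varphi^H)^t. \]
A finite set with a group action is determined by its numbers of fixed points. Applying this to the fibers of $Z \to A \times B$, we see that $\varphi = 0$ if $\varphi^H = 0$ for all $H$. For the trivial subgroup, $\varphi^1$ is the matrix of a $\Z[G]$--homomorphism $\Z[A] \to \Z[B]$. Every such homomorphism arises in this way, as its matrix is an integral combination of the indicator functions of the $G$--orbits in $A \times B$.

We next list the facts that we need from motivic homotopy theory; see \cite{MV} and \cite{BH} for background. We denote the unit of $\SH(S)$ by $\one_S$, and the Grothendieck--Witt ring of symmetric bilinear forms over a field $\kappa$ by $\GW(\kappa)$. For a $G$--torsor $T \to S$ and a finite $G$--set $A$, we set $T_A = (T \times A)/G$, so that $T_{G/P} = T/P$.

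\begin{itemize}
\item[(a)]
There is an additive symmetric monoidal functor $c_T\colon \Omega_G \to \SH(S)$ with $c_T(A) = \Sus T_A$, and it is compatible with base change in $S$. This is due to Bachmann--Hoyois \cite[\S 10]{BH}, and over a field to Heller--Ormsby \cite{HO}.
\item[(b)]
If $S = \Spec \kappa$ and $a \in \Omega(G)$ is the class of $A$, then $c_T(a)$, which is the categorical Euler characteristic of $\Sus T_A$, is the image of the trace form of $T_A$ under Morel's ring homomorphism $\GW(\kappa) \to \End(\one_\kappa)$; see Hoyois \cite[Thm 1.9]{hoyois}.
\item[(c)]
A morphism in $\SH(S)$ is an isomorphism if its pullback to every residue field of $S$ is an isomorphism \cite[Prop B.3]{BH}.
\item[(d)]
For a smooth morphism $p\colon S \to S'$ of finite type, $p^*$ has a left adjoint $p_\sharp$. It sends the spectrum of a smooth $S$--scheme to the spectrum of the same scheme viewed over $S'$.
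\end{itemize}

We also use two classical facts about bilinear forms. First, an element of $\GW(\kappa)$ is nilpotent if it has rank zero and has signature zero at every ordering of $\kappa$. This is \cite[Ch.~III, \S 3]{MH}, since the ideal of elements of rank zero embeds in the Witt ring. Second, the signature of the trace form of a finite \'etale $\kappa$--scheme at an ordering is its number of points over the corresponding real closure.

We end this section with the subgroups used in our examples. Let $\Lambda = \PSL(2,\F_{29})$ and let $P_1,P_2 \cong \Alt(5)$ be Scott's non-conjugate, $\Z$--equivalent subgroups \cite{scott}. They are maximal in the simple group $\Lambda$, and hence self-normalizing. As in \cite[\S 4.1]{AKMS}, for $z \in \set{1,2}^m$ we set $P_z = P_{z_1} \times \dots \times P_{z_m} \leq \Lambda^m$.

\begin{lemma}\label{L:products}
The subgroups $P_z$ are pairwise $\Z$--equivalent and pairwise non-conjugate in $\Lambda^m$. The number of fixed points of $P_z$ on $\Lambda^m/P_{z'}$ is one if $z = z'$ and zero otherwise.
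\end{lemma}

\begin{proof}
The module $\Z[\Lambda^m/P_z]$ is the external tensor product of the modules $\Z[\Lambda/P_{z_i}]$, and so its isomorphism class does not depend on $z$. Conjugacy and normalizers are computed factor by factor. As $\abs{P_z} = \abs{P_{z'}}$, the coset $gP_{z'}$ is fixed by $P_z$ exactly when $P_z = gP_{z'}g^{-1}$.
\end{proof}

\section{Isomorphisms from spans}

In this section, we give a criterion for $c_T(\varphi)$ to be an isomorphism. We start with a well known property of fixed points, which is a form of the Brauer construction.

\begin{lemma}\label{L:brauer}
Let $\varphi \in \Omega(A,B)$, let $p$ be a prime, and let $D$ be a normal subgroup of $H \leq G$ such that $H/D$ is a $p$--group. If $\varphi^D$ is invertible modulo $p$, then so is $\varphi^H$.
\end{lemma}

\begin{proof}
Set $P = H/D$. Given finite $P$--sets and a $P$--invariant matrix $\alpha$ over $\F_p$ indexed by them, let $\overline{\alpha}$ be the submatrix indexed by the fixed points. If $x,x'$ are fixed, then every non-trivial orbit of indices $y$ contributes zero to $\sum_y \alpha(x,y)\beta(y,x')$. Hence $\overline{\alpha\beta} = \overline{\alpha}\,\overline{\beta}$. The inverse of an invariant matrix is invariant, and so $\overline{\alpha}$ is invertible whenever $\alpha$ is.

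Now let $\alpha$ be the reduction of $\varphi^D$ modulo $p$. The size of a finite $P$--set is congruent modulo $p$ to its number of fixed points. Therefore $\overline{\alpha}$ is the reduction of $\varphi^H$.
\end{proof}

For a finite group $H$, let $O^p(H)$ be the smallest normal subgroup whose quotient is a $p$--group. We require the following result of Dress \cite{dress}; see also \cite{yoshida}. The element $e$ is obtained by clearing denominators in a primitive idempotent of $\Omega(G) \otimes \Z_{(p)}$.

\begin{thm}\label{T:dress}
Let $C \leq G$, let $p$ be a prime, and let $\mathcal{S}$ be the set of subgroups $H \leq G$ such that $O^p(H)$ is conjugate to $O^p(C)$. There exist $e \in \Omega(G)$ and an integer $n$ prime to $p$ such that $e^H = n$ for $H \in \mathcal{S}$ and $e^H = 0$ for $H \notin \mathcal{S}$.
\end{thm}

A morphism between non-isomorphic $G$--sets is never invertible in $\Omega_G$. The next result shows that the failure can be concentrated in a single scalar.

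\begin{prop}\label{P:scalar}
Let $\mathcal{C}$ be a non-empty set of subgroups of $G$ that is closed under conjugation and under passing to subgroups. Suppose that $\varphi \in \Omega(A,B)$ and that $\varphi^C$ is invertible over $\Z$ for all $C \in \mathcal{C}$. Then there exist $\psi \in \Omega(B,A)$ and $a \in \Omega(G)$ such that $\psi\varphi = a \cdot \mathrm{id}_A$ and $a^C = 1$ for all $C \in \mathcal{C}$.
\end{prop}

\begin{proof}
Consider the ideals
\[ \mathfrak{a} = \set{a \in \Omega(G)~:~a \cdot \mathrm{id}_A \in \Omega(B,A)\varphi}, \qquad \mathfrak{b} = \set{b \in \Omega(G)~:~b^C = 0 \textrm{ for all } C \in \mathcal{C}}. \]
We must show that $\mathfrak{a} + \mathfrak{b} = \Omega(G)$. Suppose instead that $\mathfrak{a}+\mathfrak{b}$ lies in a maximal ideal $\mathfrak{m}$. The inclusion $\Omega(G)/\mathfrak{b} \subseteq \prod_{C \in \mathcal{C}} \Z$ is an integral extension. By lying over, there are $C \in \mathcal{C}$ and a prime $p$ such that
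\[ \mathfrak{m} = \set{x \in \Omega(G)~:~x^C \equiv 0 \bmod p}. \]
Take $\mathcal{S},e,n$ as in Theorem \ref{T:dress} for this pair, and note that $C \in \mathcal{S}$. If $H \in \mathcal{S}$, then $O^p(H) \in \mathcal{C}$, and so $\varphi^H$ is invertible modulo $p$ by Lemma \ref{L:brauer}. Set $u = \varphi^t\varphi \in \Omega(A,A)$ and
\[ f(s) = \prod_{H \in \mathcal{S}} \det(s - u^H) \in \Z[s]. \]
The constant term $f(0) = \pm \prod_{H \in \mathcal{S}} \det(\varphi^H)^2$ is prime to $p$. We have $f(u)^H = 0$ for $H \in \mathcal{S}$ by Cayley--Hamilton, and $e^H = 0$ for all other $H$. It follows that $e f(u) = 0$. Writing $f(s) = f(0) - g(s)s$, we obtain
\[ f(0)e \cdot \mathrm{id}_A = \bigl(e\, g(u)\varphi^t\bigr)\varphi. \]
Thus $f(0)e \in \mathfrak{a} \subseteq \mathfrak{m}$. However, $(f(0)e)^C = f(0)n$ is prime to $p$, which is a contradiction.
\end{proof}

Let $T \to S$ be a $G$--torsor. Its fiber over a real point $s\colon \Spec R \to S$ is classified by a homomorphism $\Gal(R(\sqrt{-1})/R) \to G$, defined up to conjugacy. If $C$ is the image, then $s$ has exactly $\abs{A^C}$ lifts to $T_A$. We call the subgroups $C$ that arise in this way, together with the trivial subgroup, the \textbf{real subgroups} of $T$. They have order at most two, and they form a set that is closed under conjugation and under passing to subgroups.

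\begin{prop}\label{P:criterion}
Let $T \to S$ be a $G$--torsor and $\varphi \in \Omega(A,B)$. If $\varphi^C$ is invertible over $\Z$ for every real subgroup $C$ of $T$, then $c_T(\varphi)\colon \Sus T_A \to \Sus T_B$ is an isomorphism in $\SH(S)$.
\end{prop}

\begin{proof}
Take $\psi$ and $a$ from Proposition \ref{P:scalar}, with $\mathcal{C}$ the set of real subgroups. Let $\kappa$ be a residue field of $S$. By (a) and (b), the pullback of $c_T(a)$ to $\kappa$ is the image of a difference of trace forms $q \in \GW(\kappa)$. The rank of $q$ is $a^1 = 1$. Its signature at an ordering of $\kappa$ is $a^C$ for some real subgroup $C$, and so is also $1$. Hence $q-1$ is nilpotent and $q$ is a unit. By (c), $c_T(a)$ is an automorphism of $\one_S$. Since $c_T(\psi)c_T(\varphi) = c_T(a) \otimes \mathrm{id}$, the morphism $c_T(\varphi)$ has a left inverse.

Applying Proposition \ref{P:scalar} to $\varphi^t$ and transposing the result, we also find $\psi'$ and $a'$ with $\varphi\psi' = a' \cdot \mathrm{id}_B$ and $(a')^C = 1$ for all $C \in \mathcal{C}$. The same argument shows that $c_T(\varphi)$ has a right inverse.
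\end{proof}

We now deduce the general statement about covers.

\begin{proof}[Proof of Theorem \ref{T:covers}]
Choose $\varphi \in \Omega(G/P_1,G/P_2)$ such that $\varphi^1$ is an isomorphism of $\Z[G]$--modules. A non-trivial real subgroup $C$ comes from a real point that does not lift to $T$. By hypothesis, this point does not lift to $X_1$, and so $C$ has no fixed point on $G/P_1$. The two permutation characters agree, and so $C$ has no fixed point on $G/P_2$ either. Thus $\varphi^C$ is the $0 \times 0$ matrix, and Proposition \ref{P:criterion} gives (1). Applying $p_\sharp$ for $p\colon S \to \Spec k$ gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:complex}]
By \cite[Prop 4.1, Thm 1.5]{AKMS} and their proofs, there are a smooth projective complex surface $S$, a connected $\Lambda^m$--torsor $T \to S$, and $j$ subgroups of the form $P_z$ such that the quotients $T/P_z$ have pairwise non-isomorphic fundamental groups. The version of that proposition for $\SL(2,\R)$ gives the same data over a curve $S$, with pairwise non-isomorphic quotients. A complex variety has no real points in our sense, and so Theorem \ref{T:covers} applies.
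\end{proof}

\section{Proof of Theorems \ref{T:fields} and \ref{T:integers}}

Theorem \ref{T:fields} places no restriction on the real places, and so it is not a special case of Theorem \ref{T:covers}. We will correct a given span at the real places by means of quadratic covers.

\begin{proof}[Proof of Theorem \ref{T:fields}]
Assume (1). Passing to the perfect closure of $k$ does not change the Galois sets, and so we may assume that $k$ is perfect. The functor $\SH(k) \to \DM(k)$ shows that the integral motives of $X_1,X_2$ are isomorphic. Morphisms between the motives of finite \'etale schemes are the homomorphisms of the associated permutation modules \cite[\S 3.4]{voevodsky}. This gives (2).

Now assume (2). We identify finite \'etale $k$--schemes with finite continuous $\Gal(k^s/k)$--sets, and we use the notation of \S \ref{S:prelim} for spans of these. Choose a virtual span $\varphi$ from $X_1$ to $X_2$ such that $\varphi^1$ is invertible over $\Z$.

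Suppose first that $k$ is a number field. For each real place $v$, let $C_v$ be the group generated by a complex conjugation over $v$. The matrix $\varphi^{C_v}$ is indexed by $X_2(k_v) \times X_1(k_v)$, and it is invertible modulo $2$ by Lemma \ref{L:brauer}. As $\GL(n,\Z) \to \GL(n,\F_2)$ is surjective, there is a matrix $N_v$, invertible over $\Z$, with $N_v \equiv \varphi^{C_v} \bmod 2$.

Set $W = X_1 \times_k X_2$. The pairs $(v,w)$, with $v$ a real place and $w \in W(k_v)$, correspond to the homomorphisms from the \'etale $\Q$--algebra $\OO(W)$ to $\R$. By weak approximation, for each such pair there is a unit $u \in \OO(W)^\times$ that is negative at $(v,w)$ and positive at all other pairs. Let $W_u \to W$ be the \'etale double cover obtained by adjoining a square root of $u$, and consider the virtual span
\[ \delta_{v,w} = 2\,[X_1 \leftarrow W \to X_2] - [X_1 \leftarrow W_u \to X_2]. \]
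We have $\delta_{v,w}^1 = 0$, and $\delta_{v,w}^{C_{v'}} = 0$ for $v' \ne v$. The matrix $\delta_{v,w}^{C_v}$ has the entry $2$ in position $w$ and is zero elsewhere. After adding an integral combination of the $\delta_{v,w}$ to $\varphi$, we can therefore assume that $\varphi^{C_v} = N_v$ for every $v$. This does not change $\varphi^1$.

Let $L/k$ be a finite Galois extension that splits all of the schemes involved, with group $G$, and let $T = \Spec L$. Every ordering of $k$ comes from a real place. Hence the real subgroups of $T$ are the trivial subgroup and the conjugates of the images of the $C_v$. Proposition \ref{P:criterion} now gives (1). If $k$ is not formally real, the only real subgroup is the trivial one, and the proposition applies with no correction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:integers}]
Choose $m \geq 1$ with $2^m \geq j$, and set $G = \Lambda^m$ and $N = \abs{G}$. Since $2$ is not a square modulo $29$, a theorem of Shih \cite{shih} provides a regular Galois extension of $\Q(t)$ with group $\Lambda$. By Hilbert irreducibility it has $m$ linearly disjoint specializations with group $\Lambda$. Their compositum $M_0/\Q$ has group $G$.

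We remove the ramification by a standard base change. Hilbert irreducibility is compatible with weak approximation, and $N$ is even. We can therefore choose a monic polynomial over $\Q$ of degree $N$ that has Galois group $\Sym(N)$, has no real roots, and is $p$--adically close to a defining polynomial of $M_0$ for every prime $p$ that ramifies in $M_0$. Let $F$ be the field generated by a root and $\widetilde{F}$ be its Galois closure. By Krasner's lemma, $F \otimes \Q_p \cong M_0 \otimes \Q_p$ for these primes.

As $G$ is perfect, it has no non-trivial quotient in common with $\Sym(N)$. Hence
\[ \Gal(M_0\widetilde{F}/\Q) = G \times \Sym(N), \]
and $M = M_0F$ is Galois over $F$ with group $G$. The primes of $F$ over the ramified primes of $M_0$ split completely in $M$, and the remaining primes are unramified in $M$. Thus $\Spec \OO_M$ is a $G$--torsor over $S = \Spec \OO_F$. The scheme $S$ has no real points, because $F$ is totally imaginary.

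Let $K_z = M^{P_z}$. These fields correspond to the pairwise non-conjugate subgroups $P_z \times \Sym(N-1)$, and so they are pairwise non-isomorphic. By Lemma \ref{L:products} and Theorem \ref{T:covers} (1), the objects $\Sus \Spec \OO_{K_z}$ are isomorphic in $\SH(S)$. For $E \in \SH(\Z)$, the spectrum of maps from such an object to the pullback of $E$ is $E(\OO_{K_z})$ by (d). This proves the first assertion. The second follows because algebraic $K$--theory of regular schemes is representable \cite{MV}, \cite{cisinski}.
\end{proof}

\section{Proof of Theorem \ref{T:points}}

Throughout this section, $k$ is a number field. By Lemma \ref{L:products}, a rational point of the base of a $\Lambda^m$--torsor whose decomposition group is $P_z$ contributes one rational point to the quotient by $P_z$ and none to the other quotients $T/P_{z'}$. We will build a torsor over a curve for which we control all of the rational points and all of the real points of the base.

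\subsection{Geometric construction}

We say that a $G$--torsor over $k$ is \textbf{split at infinity} if it becomes trivial over $k_v$ for every real place $v$. The goal of this subsection is the following result.

\begin{prop}\label{P:curve}
Let $G$ be a non-abelian finite group and let $\tau_1,\dots,\tau_r$, with $r \geq 1$, be $G$--torsors over $k$ that are split at infinity. Then there exist a smooth projective curve $S$ over $k$ and a $G$--torsor $T \to S$ such that:
\begin{itemize}
\item[(i)] $T$ is geometrically connected.
\item[(ii)] $S(k)$ consists of exactly $r$ points $s_1,\dots,s_r$, and the fiber of $T$ over $s_\ell$ is isomorphic to $\tau_\ell$.
\item[(iii)] Every real point of $S$ lifts to $T$.
\end{itemize}
\end{prop}

We first prescribe the fibers, using the Godeaux--Serre construction.

\begin{lemma}\label{L:bertini}
With $G$ and $\tau_\ell$ as above, there exist a smooth projective curve $B$ over $k$, a geometrically connected $G$--torsor $T_0 \to B$, and distinct points $b_1,\dots,b_r \in B(k)$ such that the fiber of $T_0$ over $b_\ell$ is isomorphic to $\tau_\ell$.
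\end{lemma}

\begin{proof}
Let $\PP$ be the projective space of the regular representation $k[G]$. Each eigenspace of a non-trivial element of $G$ has dimension at most $\abs{G}/2$. Hence the open set $\PP^\circ$ on which $G$ acts freely has a complement of codimension at least two. The quotient $W = \PP/G$ is projective, its open subset $W^\circ = \PP^\circ/G$ is smooth, and $\PP^\circ \to W^\circ$ is a $G$--torsor.

The twist of $\PP$ by $\tau_\ell$ is the projective space of a $k$--vector space. Therefore the twist of $\PP^\circ$ has infinitely many rational points. Their images are infinitely many points of $W^\circ(k)$ over which the fiber of $\PP^\circ$ is $\tau_\ell$. Choose distinct points $b_1,\dots,b_r$ of this kind.

Now intersect $W$ with $\dim W - 1$ general hypersurfaces of large degree that pass through the $b_\ell$. By Bertini's theorem with assigned points (see \cite{KA}), the result is a smooth curve $B$ that contains the $b_\ell$ and avoids $W \smallsetminus W^\circ$. Its preimage $T_0 \subset \PP$ is a $G$--torsor over $B$. It is a complete intersection of positive dimension in $\PP$, and so it is geometrically connected.
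\end{proof}

We next discard the unwanted points by passing to a double cover. The device of combining Faltings' theorem with an auxiliary cover in order to control rational points is used by Poonen \cite{poonen}. Here the cover must also control the real points.

\begin{proof}[Proof of Proposition \ref{P:curve}]
Take $T_0 \to B$ and $b_1,\dots,b_r$ from Lemma \ref{L:bertini}. The geometric fundamental group of $B$ has a non-abelian quotient, and so $B$ has genus at least two. By Faltings \cite{faltings}, the set $\Delta = B(k) \smallsetminus \set{b_1,\dots,b_r}$ is finite. For each real place $v$, let $U_v$ be the image of $T_0(k_v)$ in $B(k_v)$. This set is open because $T_0 \to B$ is \'etale, and it contains the $b_\ell$ because the $\tau_\ell$ are split at infinity.

Remove from $B$ a closed point whose residue field is totally imaginary and different from $k$. Such a point can be found in a suitable fiber of a finite map $B \to \PP^1$. The resulting affine curve $B^\circ$ contains $B(k)$ and every $B(k_v)$ with $v$ real. Let $I \subset \OO(B^\circ)$ be the ideal of $\set{b_1,\dots,b_r}$. We claim that there is a function $f \in I$ such that:
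\begin{itemize}
\item[(1)] $f$ has a simple zero at each $b_\ell$.
\item[(2)] $f(b)$ is not a square in $k$ for any $b \in \Delta$.
\item[(3)] $f$ is negative on $B(k_v) \smallsetminus U_v$ for each real place $v$.
\end{itemize}

To see this, choose $g \in I$ with a simple zero at each $b_\ell$, and let $h \in I^2$ be the sum of the squares of a finite set of generators of $I$. The function $h$ is positive on each of the compact sets $B(k_v) \smallsetminus U_v$. For a small positive $\epsilon \in \Q$, the function $f_0 = \epsilon g - h$ therefore satisfies (1) and (3). By the Chinese remainder theorem, there is a finite dimensional $k$--subspace $V \subset I$ that contains $f_0$ and for which evaluation $V \to k^\Delta$ is surjective.

Fix a finite place $w$ of $k$. The elements of $V \otimes k_w$ whose values on $\Delta$ are non-squares in $k_w$ form a non-empty open set. Those satisfying (1) form a dense open set, since (1) is a Zariski open condition that holds for $f_0$. For each real place $v$, the condition in (3) defines an open subset of $V \otimes k_v$ that contains $f_0$. By weak approximation, some $f \in V$ lies in all of these open sets. This proves the claim.

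Let $S$ be the smooth projective curve with function field $k(B)(\sqrt{f})$, and let $T = T_0 \times_B S$. By (1), the double cover $S \to B$ is ramified at $b_1$. Since $T_0 \to B$ is \'etale, $f$ is not a square in $\overline{k}(T_0)$, which gives (i). There is a single point $s_\ell$ over each $b_\ell$ and it is rational, while by (2) there are no rational points over $\Delta$. This gives (ii).

Finally, a point of $S(k_v)$ maps to a point of $B(k_v)$ at which $f \geq 0$. That point lies in $U_v$ by (3). Hence $T(k_v) \to S(k_v)$ is surjective for every real place $v$. A real closed field $R$ containing $k$ induces on $k$ the ordering of some real place. The surjectivity of $T(R) \to S(R)$ is a first order statement with parameters in $k$, and so it follows from the surjectivity over $k_v$ by the Tarski--Seidenberg principle. This gives (iii).
\end{proof}

\subsection{Completing the proof of Theorem \ref{T:points}}

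Choose $m$ with $2^m > j$ and distinct elements $z(0),\dots,z(j) \in \set{1,2}^m$. Set $G = \Lambda^m$ and $n_0 = 1$. The extra index serves only to ensure that $r = n_0 + \dots + n_j$ is positive.

We first supply the torsors. By Mestre \cite{mestre}, there is a regular Galois extension of $\Q(t)$ with group $\Alt(5)$ in which $t=0$ splits completely. It is the splitting field of a polynomial $F_0(x) - tF_1(x)$, where $F_0$ is a sufficiently general quintic with rational roots. Its specializations at rational numbers near $0$ are totally real. By Hilbert irreducibility, we can choose such a specialization with group $\Alt(5)$ that is linearly disjoint from any given number field. Doing this $m$ times and taking the compositum with $k$, we obtain a Galois extension of $k$ with group $\Alt(5)^m$ in which every real place splits completely. Identifying $\Alt(5)^m$ with $P_{z(i)}$ gives a homomorphism $\Gal(\overline{k}/k) \to G$ with image $P_{z(i)}$. Let $\tau(i)$ be the associated $G$--torsor, which is split at infinity.

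Apply Proposition \ref{P:curve} to a list of $r$ torsors in which $\tau(i)$ occurs $n_i$ times, and set
\[ X_i = T/P_{z(i)}, \qquad i = 1,\dots,j. \]
These are smooth projective curves, and they are geometrically connected by (i). The subgroups $P_{z(i)}$ are pairwise $\Z$--equivalent, and (iii) implies the hypothesis of Theorem \ref{T:covers}. Hence the spectra $\Sus X_i$ are isomorphic in $\SH(k)$, which proves (1).

Every rational point of $X_i$ lies over one of the points $s_\ell$ in (ii). If the fiber of $T$ over $s_\ell$ is $\tau(i')$, then the rational points of $X_i$ over $s_\ell$ correspond to the fixed points of $P_{z(i')}$ on $G/P_{z(i)}$. By Lemma \ref{L:products}, there is one if $i' = i$ and there are none otherwise. Therefore $\abs{X_i(k)} = n_i$, which proves (2). \qed

\end{document}
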